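\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\setlist{itemsep=2pt,topsep=5pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ATL}{\ensuremath{\mathsf{ATL}}}
\newcommand{\GTS}{\ensuremath{\mathsf{GTS}}}
\newcommand{\CGM}{\ensuremath{\mathsf{CGM}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Agt}{\mathbb{A}\mathrm{gt}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\act}{\mathsf{action}}
\newcommand{\paths}{\mathsf{paths}}
\newcommand{\card}{\mathsf{card}}
\newcommand{\rbb}{\mathsf{RBB}}
\newcommand{\coop}[1]{\langle\!\langle #1\rangle\!\rangle\,}
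\newcommand{\X}{\mathsf{X}\,}
\newcommand{\U}{\,\mathsf{U}\,}
\newcommand{\R}{\,\mathsf{R}\,}
\newcommand{\pl}{\mathbf{P}}
\newcommand{\opl}{\overline{\mathbf{P}}}
\newcommand{\vrf}{\mathbf{V}}
\newcommand{\ovrf}{\overline{\mathbf{V}}}
\newcommand{\ctr}{\mathbf{C}}
\newcommand{\octr}{\overline{\mathbf{C}}}

\title{Game-Theoretic Semantics for ATL,\\ One State at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goranko, Kuusisto and R\"onnholm proved that their unbounded and ordinal bounded game-theoretic semantics for Alternating-Time Temporal Logic (\ATL) agree with the compositional semantics on all concurrent game models. We give a short, self-contained proof. For each until- or release-formula we list states one at a time, in any order, admitting a state when the controller of the game can stop there successfully or can safely force the play into the earlier part of the list. A list that cannot be continued gives the truth set of the formula, positional strategies for both players, and the time limits, which are simply places in the list. No optimal time limits, fixed-point approximants or determinacy theorems are needed. We also recover the known smaller time limit bounds and the results on finitely bounded semantics.
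\end{abstract}

\section{Introduction}

\emph{Alternating-Time Temporal Logic} \ATL\ \cite{AHK} describes what coalitions of agents can enforce in a concurrent game model. Its usual semantics is compositional, and it quantifies over strategies and the infinite paths they generate. In \emph{game-theoretic semantics} (\GTS), surveyed in \cite{HS}, a formula is instead declared true when Eloise can win a dispute about it against Abelard.

Goranko, Kuusisto and R\"onnholm \cite{GKR} designed such games for \ATL. In their \emph{unbounded} game, the player responsible for an eventuality may take any amount of time but loses by taking forever. In their \emph{bounded} game, that player names an ordinal which then decreases at every step, so all plays are finite. Their main theorem is that both games define exactly the compositional notion of truth. It holds on models of arbitrary cardinality and with positional strategies.

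The proof in \cite{GKR} determines the optimal time limit at each state for each player. It extracts several kinds of canonical strategies from these limits, shows that the two players' limits coincide, and shows that they stabilise. It then passes from the bounded game to the unbounded one, and from there to the compositional semantics.

Here we observe that none of this information about optimal play is needed. A time limit only has to decrease, and it may be very wasteful. So we put states on a list, one at a time and in any admissible order, until no state can be added. One player wins from the listed states by moving towards the beginning of the list, with the place of the current state as the time limit. The other player wins from the remaining states by staying off the list, which is possible because the list cannot be continued. The same moves work in the compositional semantics and in both games. The time limits are small enough because no state is listed twice.

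The closest earlier work, and the sources of the ideas we use, are as follows.

\begin{itemize}
\item The games and all the equivalences proved below are due to \cite{GKR}. The same authors extend the games to $\ATL^+$ with perfect-recall strategies in \cite{GKRplus}, where the equivalence proof again goes through determinacy of the evaluation games. They study the finitely bounded semantics further in \cite{GKRfb}.

\item The shortest earlier treatment of ordinal clocks known to us is that of Hella, Kuusisto and R\"onnholm \cite{HKR} for the modal $\mu$-calculus; see also Ko{\l}odziejski and Klin \cite{KK}. It matches clock values with ordinal approximants of fixed points and then invokes a bound on closure ordinals. This method handles nested fixed points, which ours does not. To obtain the \ATL\ theorem by it, one must add the fixed-point characterisation of the strategic operators (cf.\ \cite{AHK,GvD}), for positional strategies on infinite models, and an argument for the unbounded game. The list replaces all of these steps.

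\item The set of listed states is the classical \emph{attractor} (see, e.g., \cite{Zielonka}), and staying outside it is the idea behind the Gale--Stewart theorem \cite{GS}. The list itself is a transfinite derivation from a set of rules, as in the theory of inductive definitions \cite{Aczel}. Proving termination by a decreasing rank goes back at least to Floyd \cite{Floyd}. Winning an evaluation game by preserving truth is also standard, and is used in \cite{HKR}.
\end{itemize}

Our contribution is thus the proof and not the theorem or the individual devices. The point is that one arbitrary maximal list settles all three semantics together. We never compare two lists, show that a time limit is least, or convert an arbitrary winning strategy into a better one. There is no induction on formulae, and determinacy comes out as a consequence. We work in ZFC and quote nothing beyond elementary facts about ordinals and cardinals.

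Sections~\ref{sec:prelim} and~\ref{sec:gts} recall the definitions. The entire proof of the main theorem, Theorem~\ref{thm:main}, consists of Section~\ref{sec:embedded} and Section~\ref{sec:main}. The rest of Section~\ref{sec:compare} treats smaller time limit bounds and the finitely bounded semantics. One proof that the main theorem does not need is placed in an appendix.

\section{Preliminaries}\label{sec:prelim}

We follow the conventions of \cite{GKR}.

\begin{definition}
A \textbf{concurrent game model} (\CGM) $\M=(\Agt,\St,\Pi,\Act,d,o,v)$ has a finite set $\Agt$ of agents and sets $\St$, $\Pi$, $\Act$ of states, proposition symbols and actions, all non-empty. At a state $q$, agent $a$ has a non-empty set $d(a,q)\subseteq\Act$ of available actions. If every agent picks an available action, the resulting profile $\vec\alpha$ leads to the state $o(q,\vec\alpha)$. The symbol $p\in\Pi$ holds at the states in $v(p)$.
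\end{definition}

Throughout, $\M$ is a fixed \CGM\ and $\kappa:=\card(\St)$. For $A\subseteq\Agt$, let $\overline A:=\Agt\setminus A$ and $\act(A,q):=\prod_{a\in A}d(a,q)$. A (positional) \textbf{collective strategy} $S_A$ selects a tuple $S_A(q)\in\act(A,q)$ at every state $q$. The set $\paths(q,S_A)$ consists of the infinite sequences $\Lambda$ with $\Lambda[0]=q$ in which each $\Lambda[i+1]$ results from $\Lambda[i]$ by $S_A(\Lambda[i])$ together with some tuple in $\act(\overline A,\Lambda[i])$.

The formulae of \ATL\ are given by
\[
\varphi::=p\mid\neg\varphi\mid\varphi\vee\varphi\mid\coop{A}\X\varphi\mid\coop{A}\varphi\U\varphi\mid\coop{A}\varphi\R\varphi .
\]

\begin{definition}\label{def:comp}
In the \textbf{compositional semantics} $\models$, proposition symbols and Boolean connectives have their usual meaning. A formula $\coop{A}\Phi$ is true at $q$ if, for some $S_A$, every $\Lambda\in\paths(q,S_A)$ satisfies $\Phi$. Here $\Lambda$ satisfies
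\begin{itemize}
\item $\X\psi$ if $\M,\Lambda[1]\models\psi$;
\item $\psi\U\theta$ if for some $i$ we have $\M,\Lambda[i]\models\theta$ and $\M,\Lambda[j]\models\psi$ for all $j<i$;
\item $\psi\R\theta$ if for every $i$ we have $\M,\Lambda[i]\models\theta$ or $\M,\Lambda[j]\models\psi$ for some $j<i$.
\end{itemize}
\end{definition}

\section{Game-theoretic semantics}\label{sec:gts}

This section restates the games of \cite[Section~3]{GKR}. The players are Eloise ($\mathbf E$) and Abelard ($\mathbf A$), and $\opl$ is the opponent of $\pl$.

\subsection{Unbounded evaluation games}

In the \textbf{one step game} for a player $\vrf$ and a coalition $A$ at $q$, first $\vrf$ picks $\alpha\in\act(A,q)$ and then $\ovrf$ picks $\beta\in\act(\overline A,q)$. The resulting state is $o(q,\alpha,\beta)$.

\begin{definition}
The \textbf{unbounded evaluation game} $\G(\M,q_{in},\varphi)$ starts at $(\mathbf E,q_{in},\varphi)$. Its \textbf{positions} are triples $(\vrf,q,\chi)$, where the player $\vrf$ is called the \textbf{verifier}, $q$ is a state and $\chi$ is a subformula of $\varphi$. The rule at such a position depends on $\chi$.
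\begin{enumerate}
\item For $\chi=p$, the game is over. The winner is $\vrf$ if $q\in v(p)$, and $\ovrf$ otherwise.
\item For $\chi=\neg\psi$, play passes to $(\ovrf,q,\psi)$.
\item For $\chi=\psi\vee\theta$, the verifier selects $(\vrf,q,\psi)$ or $(\vrf,q,\theta)$.
\item For $\chi=\coop{A}\X\psi$, the one step game yields a state $q'$, and play passes to $(\vrf,q',\psi)$.
\item For $\chi=\coop{A}\psi\U\theta$ or $\chi=\coop{A}\psi\R\theta$, an \textbf{embedded game} starts from $q$. Its \textbf{controller} $\ctr$ is $\vrf$ for until and $\ovrf$ for release. A round at a state $s$ has three phases:
\begin{enumerate}[label=\roman*)]
\item $\ctr$ may stop, with \textbf{exit position} $(\vrf,s,\theta)$;
\item failing that, $\octr$ may stop, with exit position $(\vrf,s,\psi)$;
\item failing that, the one step game for $\vrf$ and $A$ gives the state for the next round.
\end{enumerate}
Evaluation goes on from the exit position. If nobody ever stops, $\octr$ wins the whole evaluation game.
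\end{enumerate}
\end{definition}

\subsection{Bounded evaluation games}

\begin{definition}
For an ordinal $\Gamma>0$, the \textbf{$\Gamma$-bounded evaluation game} $\G(\M,q_{in},\varphi,\Gamma)$ adds a clock to each embedded game. The controller begins by naming a \textbf{time limit} below $\Gamma$. If a round at $s$ begins with time limit $0$, the embedded game exits at once to $(\vrf,s,\theta)$. Otherwise the round is played as before. After the one step game, a successor time limit $\gamma$ becomes $\gamma-1$, and a limit ordinal $\gamma$ is replaced by a smaller ordinal of the controller's choice.
\end{definition}

\subsection{Strategies and truth}

A \textbf{move} of $\vrf$ in the one step game at $q$ is a tuple $\alpha\in\act(A,q)$. Its \textbf{outcomes} are the states $o(q,\alpha,\beta)$, as $\beta$ varies. A move of $\ovrf$ is a response function $f\colon\act(A,q)\to\act(\overline A,q)$. Its outcomes are the states $o(q,\alpha,f(\alpha))$, as $\alpha$ varies. Every move has at least one outcome. A move \textbf{forces} $Y\subseteq\St$ if all its outcomes lie in $Y$.

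A strategy in an embedded game prescribes either stopping or a move. It depends only on the current state and, in the bounded case, the current time limit. A strategy in an evaluation game prescribes at each position a disjunct, a move or a strategy for the embedded game, as required. In the bounded case the controller also supplies the initial time limit and a \textbf{timer} $t$, which lowers a limit ordinal $\gamma$ to $t(\gamma,q')<\gamma$ on arrival at $q'$. The other player's embedded strategy may depend on the initial time limit. A strategy is \textbf{winning} if it wins every play in which it is followed.

\begin{definition}
We write $\M,q\models^g_u\varphi$ if Eloise has a winning strategy in $\G(\M,q,\varphi)$, and $\M,q\models^g_\Gamma\varphi$ if she has one in $\G(\M,q,\varphi,\Gamma)$. The first relation is the \textbf{unbounded} semantics. The \textbf{bounded} semantics $\models^g_b$ is the case $\Gamma=2^\kappa$, and the \textbf{finitely bounded} semantics $\models^g_f$ is the case $\Gamma=\omega$.
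\end{definition}

\section{Analysing embedded games with a list}\label{sec:embedded}

The only property of the one step game that we need is the following. For each state $q$, set $Y\subseteq\St$ and player $\pl$,
\begin{equation}\label{eq:step}
\text{at $q$, either $\pl$ has a move forcing $Y$ or $\opl$ has a move forcing $\St\setminus Y$.}
\end{equation}
Indeed, if no tuple of $\vrf$ forces a set $Z$, choose for each tuple a reply that leads outside $Z$. This response function forces $\St\setminus Z$. Now take $Z=Y$ if $\pl=\vrf$, and $Z=\St\setminus Y$ otherwise.

\begin{definition}\label{def:right}
At a position $(\vrf,q,\chi)$, the player $\vrf$ is \textbf{right} if $\M,q\models\chi$, and $\ovrf$ is right otherwise. A strategy of $\pl$ in an embedded game is \textbf{sound} if every play that follows it either exits to a position where $\pl$ is right, or is infinite with $\pl\neq\ctr$.
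\end{definition}

For the rest of this section, fix a verifier $\vrf$ and a formula $\chi$ of the form $\coop{A}\psi\U\theta$ or $\coop{A}\psi\R\theta$. Let $\ctr$ be the controller, and put
\[
T:=\{q\mid \ctr\text{ is right at }(\vrf,q,\theta)\},\qquad
K:=\{q\mid \ctr\text{ is right at }(\vrf,q,\psi)\}.
\]
Thus the controller wants to reach $T$ and must keep within $K$ until then.

\subsection{Listing the states}

\begin{lemma}\label{lem:list}
There are a set $W$ with $T\subseteq W\subseteq\St$, an ordinal-valued function $r$ on $W$, and moves $m_{\ctr}(q)$ and $m_{\octr}(q)$ of the two players at every state $q$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $q\in W\setminus T$, then $q\in K$, and each outcome $q'$ of $m_{\ctr}(q)$ lies in $W$ and has $r(q')<r(q)$;
\item if $q\in K\setminus W$, then $m_{\octr}(q)$ forces $\St\setminus W$;
\item all values of $r$ are below $2^\kappa$, and below $\kappa$ if $\kappa$ is finite.
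\end{enumerate}
\end{lemma}

\begin{proof}
We build a possibly transfinite list $s_0,s_1,\dots$ of distinct states. As $s_\gamma$ take any state not yet listed which either lies in $T$, or lies in $K$ and offers $\ctr$ a move forcing $\{s_\delta\mid\delta<\gamma\}$. In the latter case let $m_{\ctr}(s_\gamma)$ be such a move. Continue until no such state is left, which must happen because $\St$ is a set.

Let $W$ be the set of listed states and put $r(s_\gamma):=\gamma$. Then $T\subseteq W$ and (a) holds. At a state $q\in K\setminus W$ the controller has no move forcing $W$, since otherwise the list could be continued. So \eqref{eq:step} provides the move required in (b). Choose all remaining moves arbitrarily. Finally, if $s_\gamma$ is defined, then the states $s_\delta$ with $\delta\le\gamma$ are distinct. Hence $\card(\gamma+1)\le\kappa$, which gives (c).
\end{proof}

\begin{example}
Take one agent and the states $x,y,0,1,2,\dots$, with $p$ true only at $0$. Let $n+1$ lead to $n$, let $0$ and $y$ lead to $0$, and let the agent choose any natural number as the successor of $x$. For $\chi=\coop{\emptyset}(p\vee\neg p)\U p$, one possible list is $0,1,2,\dots,x,y$. Here $r(x)=\omega$, and no finite time limit would do at $x$. We also get $r(y)=\omega+1$, although one step suffices at $y$. Such waste will do no harm.
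\end{example}

\subsection{The list and compositional truth}

\begin{lemma}\label{lem:truth}
The controller is right at $(\vrf,q,\chi)$ if and only if $q\in W$.
\end{lemma}

\begin{proof}
Say that a path $\Lambda$ \emph{favours} $\ctr$ if, for some $i$, we have $\Lambda[i]\in T$ and $\Lambda[j]\in K$ for all $j<i$. Otherwise it favours $\octr$. For until, this condition says that $\Lambda$ satisfies $\psi\U\theta$. For release, $T$ and $K$ are the sets where $\theta$ and $\psi$ are false, so it says that $\Lambda$ violates $\psi\R\theta$. In both cases, $\chi$ is true at $q$ iff for some $S_A$ all paths in $\paths(q,S_A)$ favour $\vrf$.

Let $\pl:=\ctr$ if $q\in W$, and $\pl:=\octr$ otherwise. Consider a path $\Lambda$ from $q$ that \emph{follows} $m_{\pl}$, meaning that each $\Lambda[i+1]$ is an outcome of $m_{\pl}(\Lambda[i])$. We claim that it favours $\pl$. If $\pl=\ctr$, then by (a) the path stays in $W\cap K$, with $r$ decreasing, for as long as it has not met $T$. So it meets $T$ and favours $\ctr$. If $\pl=\octr$ and $\Lambda[j]\in K$ for all $j<i$, then (b) gives $\Lambda[i]\notin W$ and hence $\Lambda[i]\notin T$. So the path favours $\octr$.

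If $\pl=\vrf$, then $m_{\pl}$ is a collective strategy for $A$, and by the claim it makes $\chi$ true at $q$. If $\pl=\ovrf$, take any $S_A$ and answer it at every state with the response function given by $m_{\pl}$. This produces a path in $\paths(q,S_A)$ that follows $m_{\pl}$ and so favours $\ovrf$. Thus $\chi$ is false at $q$. Either way, $\pl$ is right.
\end{proof}

\subsection{Sound strategies for embedded games}

\begin{lemma}\label{lem:sound}
The player who is right at $(\vrf,q_0,\chi)$ has a sound strategy in the unbounded embedded game from $q_0$. If this player is $\octr$, the same strategy is sound under every time limit. If it is $\ctr$, the same strategy, with a suitable timer, is sound under the initial time limit $r(q_0)$.
\end{lemma}

\begin{proof}
Suppose that $\octr$ is right, so $q_0\notin W$ by Lemma~\ref{lem:truth}. Let $\octr$ stop outside $K$ and play $m_{\octr}$ in $K$. By (b), the play never enters $W$, and so never enters $T$. Hence $\octr$ is right at any exit with $\theta$, whether it is caused by $\ctr$ or by the clock. An exit with $\psi$ occurs only outside $K$, where $\octr$ is right as well.

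Suppose that $\ctr$ is right, so $q_0\in W$. Let $\ctr$ stop in $T$ and play $m_{\ctr}$ elsewhere. By (a), the play stays in $W$ and $r$ decreases, so the play is finite. The controller stops only in $T$. The opponent gets a chance to stop only in $W\setminus T\subseteq K$. So $\ctr$ is right at the exit.

Now add the clock. Let $t(\gamma,q'):=r(q')$ if $q'\in W$ and $r(q')<\gamma$, and $t(\gamma,q'):=0$ otherwise. The current state $q$ and time limit $\gamma$ always satisfy $r(q)\le\gamma$. This holds initially, and a step to $q'$ gives $r(q')<r(q)\le\gamma$, while the new time limit is $\gamma-1$ or $r(q')$. So the clock can run out only when $r(q)=0$. Since every move has an outcome, (a) then gives $q\in T$, and $\ctr$ is right at this exit too.
\end{proof}

\section{Game-theoretic vs compositional semantics}\label{sec:compare}

\subsection{Equivalence of the three semantics}\label{sec:main}

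It remains to see that a player who is right can stay right.

\begin{lemma}\label{lem:stay}
Consider an unbounded or $\Gamma$-bounded evaluation game. Suppose that at every until- or release-position, the player who is right has a sound strategy for the embedded game. In the bounded case this means for some time limit below $\Gamma$ and some timer if that player is the controller, and for each time limit below $\Gamma$ otherwise. Then the player $\pl$ who is right at the initial position has a winning strategy, and $\opl$ has none.
\end{lemma}

\begin{proof}
Let $\pl$ be right at a position with state $q$. We describe how $\pl$ remains right at the next position.
\begin{itemize}
\item At a negation, the verifier and the truth value both change, so there is nothing to do.
\item At a disjunction, $\pl$ as verifier selects a true disjunct. If $\pl$ is not the verifier, both disjuncts are false.
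\item At $\coop{A}\X\psi$, let $Y$ be the set of states where $\psi$ is true. The formula is true at $q$ iff the verifier has a move at $q$ forcing $Y$. As verifier, $\pl$ plays such a move. Otherwise there is no such move, and by \eqref{eq:step} $\pl$ can play a move forcing $\St\setminus Y$.
\item At an until- or release-formula, $\pl$ uses a sound strategy.
\end{itemize}
These choices depend only on the position. Completed arbitrarily elsewhere, they form a strategy. The formula gets shorter from each position to the next, so a play either reaches a proposition symbol or remains forever in one embedded game. In the first case $\pl$ is right there and wins. In the second case $\pl$ is not the controller, by soundness, and wins again. Every strategy of $\opl$ loses against this one.
\end{proof}

The main theorem, which comprises \cite[Corollary~4.28, Theorem~5.1 and Corollary~5.2]{GKR}, now follows.

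\begin{theorem}\label{thm:main}
For every \CGM\ $\M$, state $q$ and \ATL-formula $\varphi$,
\[
\M,q\models\varphi\quad\text{iff}\quad\M,q\models^g_u\varphi\quad\text{iff}\quad\M,q\models^g_b\varphi .
\]
These conditions are also equivalent to $\M,q\models^g_\Gamma\varphi$ for every $\Gamma\ge2^\kappa$, and for every $\Gamma\ge\kappa$ if $\kappa$ is finite. In each of the games concerned, one of the players has a positional winning strategy.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:sound} supplies the sound strategies required by Lemma~\ref{lem:stay}, and their time limits are below $\Gamma$ by Lemma~\ref{lem:list}(c). Eloise is right at $(\mathbf E,q,\varphi)$ exactly when $\M,q\models\varphi$.
\end{proof}

\subsection{Smaller time limit bounds}

The \textbf{regular branching bound} $\rbb(\M)$ is the least infinite regular cardinal $\lambda$ such that every state has fewer than $\lambda$ successor states. The model is \textbf{image-finite} if $\rbb(\M)=\omega$. The bound in \cite[Proposition~4.21 and Theorem~4.29]{GKR} is obtained by renumbering the list.

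\begin{corollary}
If $\Gamma\ge\rbb(\M)$, then $\models^g_\Gamma$ and $\models$ agree on $\M$. In particular, $\models^g_f$ and $\models$ agree on image-finite models.
\end{corollary}

\begin{proof}
By recursion along the list, put $h(q):=0$ for $q\in T$, and
\[
h(q):=\sup\{h(q')+1\mid q'\text{ is an outcome of }m_{\ctr}(q)\}\qquad\text{for }q\in W\setminus T.
\]
Each supremum is over fewer than $\rbb(\M)$ ordinals, so regularity gives $h(q)<\rbb(\M)$ by induction along the list. Condition (a) holds with $h$ in place of $r$, and the proofs of Lemmas~\ref{lem:truth} and~\ref{lem:sound} use no other property of $r$. Now apply Lemma~\ref{lem:stay}.
\end{proof}

The most general form of the equivalence in \cite{GKR}, Theorem~4.27 there, is phrased in terms of optimal time limits. It too follows. Given $\Gamma$ and an embedded game, the controller's \textbf{winning time label} at $q$ is the least $\gamma<\Gamma$ for which some strategy and timer, started at $q$ with time limit $\gamma$, lead only to exits $(\vrf,q',\xi)$ satisfying
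\[
\M,q'\models^g_\Gamma\xi\iff\ctr=\vrf .
\]
The label is $\mathsf{lose}$ if there is no such $\gamma$. A bound $\Gamma>0$ is \textbf{globally stable} for $\M$ if increasing it changes no label in any embedded game on $\M$. (In \cite{GKR} the other player also has labels that must stay unchanged. We do not need this.)

\begin{corollary}
If $\Gamma$ is globally stable for $\M$, then $\models^g_\Gamma$ and $\models$ agree on $\M$.
\end{corollary}

\begin{proof}
Take $\Gamma'$ above both $\Gamma$ and $2^\kappa$. By Theorem~\ref{thm:main}, the strategies that count for the labels under $\Gamma'$ are exactly the sound ones. Suppose that the controller is right at $(\vrf,q,\chi)$. By Lemma~\ref{lem:sound}, the label at $q$ under $\Gamma'$ is an ordinal $\gamma$. By stability, $\gamma$ is also the label under $\Gamma$, so $\gamma<\Gamma$. Thus the controller has a sound strategy with a time limit below $\Gamma$. Lemma~\ref{lem:sound} covers the case where the other player is right, so Lemma~\ref{lem:stay} applies.
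\end{proof}

\subsection{Finitely bounded compositional semantics}

On arbitrary models, $\models^g_f$ corresponds to a different compositional semantics.

\begin{definition}
The relation $\models_f$ is defined like $\models$, except for the following two clauses.
\begin{itemize}
\item $\M,q\models_f\coop{A}\psi\U\theta$ iff there are $n<\omega$ and $S_A$ such that every $\Lambda\in\paths(q,S_A)$ has an $i\le n$ with $\M,\Lambda[i]\models_f\theta$ and $\M,\Lambda[j]\models_f\psi$ for all $j<i$.
\item $\M,q\models_f\coop{A}\psi\R\theta$ iff for each $n<\omega$ there is $S_A$ such that, for all $\Lambda\in\paths(q,S_A)$ and $i\le n$, we have $\M,\Lambda[i]\models_f\theta$ or $\M,\Lambda[j]\models_f\psi$ for some $j<i$.
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[Theorem~5.6]{GKR}}]\label{thm:fin}
The relations $\models_f$ and $\models^g_f$ agree on every \CGM.
\end{theorem}

This semantics counts steps, so an arbitrary list is too coarse for it. The proof, given in the appendix, runs the argument above with the usual finite attractor levels in place of the list.

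\subsection*{Concluding remarks}

The main theorem needs only one construction, a list that cannot be continued. The controller's strategy comes from the order of the list, the opponent's strategy from its maximality, and the bound on time limits from the absence of repetitions. The list does not depend on the initial state or on $\Gamma$, so the same choices of when to stop and how to move win all the games in Theorem~\ref{thm:main}. Only the timer ever looks at the clock.

The list does not tell us how fast the controller can win. For that question, and for the sharpness of the bound $\rbb(\M)$, we refer to the finer analysis in \cite[Section~4]{GKR}.

\begin{thebibliography}{99}

\bibitem{Aczel}
P.~Aczel. An introduction to inductive definitions. In J.~Barwise, editor, \emph{Handbook of Mathematical Logic}, pages 739--782. North-Holland, 1977.

\bibitem{AHK}
R.~Alur, T.~A. Henzinger, and O.~Kupferman. Alternating-time temporal logic. \emph{Journal of the ACM}, 49(5):672--713, 2002.

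\bibitem{Floyd}
R.~W. Floyd. Assigning meanings to programs. In \emph{Mathematical Aspects of Computer Science}, pages 19--32. American Mathematical Society, 1967.

\bibitem{GS}
D.~Gale and F.~M. Stewart. Infinite games with perfect information. In \emph{Contributions to the Theory of Games II}, pages 245--266. Princeton University Press, 1953.

\bibitem{GKR}
V.~Goranko, A.~Kuusisto, and R.~R\"onnholm. Game-theoretic semantics for alternating-time temporal logic. \emph{ACM Transactions on Computational Logic}, 19(3), 2018. Statement numbers refer to the extended version at arXiv:1602.07667.

\bibitem{GKRfb}
V.~Goranko, A.~Kuusisto, and R.~R\"onnholm. Alternating-time temporal logic ATL with finitely bounded semantics. \emph{Theoretical Computer Science}, 797, 2019.

\bibitem{GKRplus}
V.~Goranko, A.~Kuusisto, and R.~R\"onnholm. Game-theoretic semantics for ATL$^+$ with applications to model checking. \emph{Information and Computation}, 276, 2021. arXiv:1702.08405.

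\bibitem{GvD}
V.~Goranko and G.~van Drimmelen. Complete axiomatization and decidability of alternating-time temporal logic. \emph{Theoretical Computer Science}, 353:93--117, 2006.

\bibitem{HKR}
L.~Hella, A.~Kuusisto, and R.~R\"onnholm. Bounded game-theoretic semantics for modal mu-calculus and some variants. In \emph{Proceedings of GandALF}, 2020. arXiv:2009.10880; full proofs in arXiv:1706.00753.

\bibitem{HS}
J.~Hintikka and G.~Sandu. Game-theoretical semantics. In J.~van Benthem and A.~ter Meulen, editors, \emph{Handbook of Logic and Language}. Elsevier, 1997.

\bibitem{KK}
J.~Ko{\l}odziejski and B.~Klin. Countdown $\mu$-calculus. In \emph{Proceedings of MFCS}, 2022. arXiv:2208.00536.

\bibitem{Zielonka}
W.~Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. \emph{Theoretical Computer Science}, 200:135--183, 1998.

\end{thebibliography}

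\section*{Appendix: the finitely bounded case}

\subsection*{Proof of Theorem~\ref{thm:fin}}

Read ``right'', ``sound'', $T$ and $K$ with $\models_f$ in place of $\models$. Lemma~\ref{lem:stay} remains valid, because its proof uses only the truth conditions for $p$, $\neg$, $\vee$ and $\coop{A}\X$. So it suffices to check its hypothesis for $\Gamma=\omega$. Fix $\vrf$ and $\chi$ as in Section~\ref{sec:embedded}, and put
\[
L_0:=T,\qquad L_{n+1}:=L_n\cup\{q\in K\mid\ctr\text{ has a move at $q$ forcing }L_n\},\qquad W:=\bigcup_{n<\omega}L_n .
\]
Let $r(q)$ be the least $n$ with $q\in L_n$, and let $r(q):=\omega$ for $q\notin W$. For $q\in W\setminus T$, let $m_{\ctr}(q)$ force $L_{r(q)-1}$. Then condition (a) of Lemma~\ref{lem:list} holds.

For the other player we use moves that depend on $n$, as do the $n$-canonical strategies of \cite{GKR}. Put $r_n(q):=\min(r(q),n+1)$. At $q\in K\setminus T$, choose a move $m^n(q)$ of $\octr$ under which $r_n$ drops by at most one. To see that one exists, let $k:=r_n(q)\ge1$. For $k=1$ any move will do. For $k\ge2$ we have $q\notin L_{k-1}$, so $\ctr$ cannot force $L_{k-2}$, and by \eqref{eq:step} $\octr$ can force its complement. Choose all unspecified moves arbitrarily.

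Call a path $\Lambda$ \emph{$n$-successful} if, for some $i\le n$, we have $\Lambda[i]\in T$ and $\Lambda[j]\in K$ for all $j<i$. An until-formula $\chi$ is true at $q$ iff for some $n$ and some $S_A$ all paths in $\paths(q,S_A)$ are $n$-successful. A release-formula $\chi$ is true at $q$ iff for each $n$ there is $S_A$ such that no path in $\paths(q,S_A)$ is $n$-successful.

\emph{Suppose that $q\in W$.} By (a), every path from $q$ that follows $m_{\ctr}$ is $r(q)$-successful. For until, $m_{\ctr}$ therefore witnesses the truth of $\chi$. For release, answering any $S_A$ with $m_{\ctr}$ shows that $\chi$ is false. So $\ctr$ is right. The controller's strategy in Lemma~\ref{lem:sound} relies only on (a), so it is sound with the finite time limit $r(q)$.

\emph{Suppose that $q\notin W$,} and let $n<\omega$. Let $\Lambda$ start at $q$ and follow $m^n$. If $i\le n$ and $\Lambda[j]\in K$ for all $j<i$, then induction on $i$ gives $r_n(\Lambda[i])\ge n+1-i>0$, so $\Lambda[i]\notin T$. Hence $\Lambda$ is not $n$-successful. For release, the moves $m^n$ therefore witness the truth of $\chi$. For until, answering any $S_A$ with $m^n$, for each $n$, shows that $\chi$ is false. So $\octr$ is right. Against the time limit $n$, let $\octr$ stop outside $K$ and play $m^n$ in $K$. The play makes at most $n$ steps, so by the same inequality it never meets $T$. Thus $\octr$ is right at every exit, and the strategy is sound. \qed

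\end{document}
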